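\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}

\newcommand{\C}{{\mathcal C}}
\newcommand{\irC}{{\mathcal C}^{\rm irr}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ty}[1]{{\sf #1}}
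\newcommand{\tA}{\widetilde{\sf A}}
\DeclareMathOperator{\cod}{codim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Components of irregular and singular loci]
{Irreducible Components of\\ Irregular and Singular Loci of\\
Commuting Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be the variety of commuting pairs in a reductive Lie algebra
$\g$ over an algebraically closed field of characteristic zero. Its
singular locus is the set $\irC$ of pairs whose centralizer has
dimension greater than $\rk\g$. Popov computed the codimension of
$\irC$. We study all its irreducible components and prove that:
(a) every subdiagram of type $\ty A_1$, $\ty B_2$, $\ty G_2$, $\ty B_3$,
$\ty D_4$ of the Dynkin diagram gives a component, of codimension
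$4$, $3$, $2$, $4$, $6$ respectively;
(b) there are no other components if $\g$ has no simple ideal of type
$\ty E$, and for arbitrary $\g$ there are no others of codimension at
most $6$;
(c) $\irC$ is irreducible exactly when $[\g,\g]$ is simple of type
$\ty A$.
For classical $\g$ we also describe the points of $\irC$ in terms of
the natural representation.
\end{abstract}

\maketitle

\section{\bf Introduction}

\begin{para}
Fix an algebraically closed field $k$ of characteristic zero and a
reductive Lie algebra $\g$ over $k$, of dimension $m$ and rank $r$.
Let $G$ be its adjoint group. By Richardson's theorem \cite{R},
semisimple pairs are dense in the commuting variety
$$
\C=\C(\g):=\{(x,y)\in\g\times\g\mid [x,y]=0\},
$$
and $\C$ is irreducible of dimension $m+r$. So the centralizer $\g_z$
of a pair $z\in\C$ has dimension at least $r$. We call $z$
{\it regular} if $\dim\g_z=r$ and {\it irregular} otherwise. The
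irregular pairs form a closed subset $\irC$.

Popov \cite{P} showed that $\irC$ is the singular locus of the scheme
given by the equation $[x,y]=0$. His main result is that, for simple
$\g$,
\begin{equation}\label{popov}
\cod_\C\irC=5-l,
\end{equation}
where $l$ is the largest multiplicity of an edge of the Dynkin diagram
($l=1$ for $\fsl_2$). He also proved that
$\overline{G(\Ker\alpha\times\Ker\alpha)}$ is an irreducible component
of $\irC$ of codimension $4$ for every root $\alpha$. Bulois \cite{Bu}
studied the analogous locus for symmetric pairs.

Recently Sempliner and Yang \cite{SY} proved that the commuting scheme
is normal and Cohen--Macaulay; see also \cite{Go} for $\ty G_2$. Hence
$\irC$ is also the singular locus $\C^{\rm sing}$ of the variety $\C$,
and all our statements about $\irC$ hold for $\C^{\rm sing}$. We make
no other use of \cite{SY}.

These results give the largest dimension of a component of $\irC$.
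They do not say what the components are, or whether any of them has
codimension greater than $4$. We address these questions here.
\end{para}

\begin{para}\label{basic}
For a nilpotent element $e\in\g$ put $\fu_e:=\g_e\cap[\g,e]$. Call a
simple Lie algebra $\s$ {\it basic} if it occurs in the following
table, and let $e\in\s$ be the indicated nilpotent element. Partitions
refer to the natural representation of $\so_n$.
$$
\begin{array}{c|ccccc}
\s&\ty A_1&\ty B_2&\ty G_2&\ty B_3&\ty D_4\\ \hline
e&0&(3,1,1)&\mbox{subregular}&(3,3,1)&(3,3,1,1)\\
c(\s)&4&3&2&4&6
\end{array}
$$
Let $Y(\s)\subset\C(\s)$ be the closure of the union of the conjugates
of $\{e\}\times\fu_e$.

A set $I$ of simple roots of $\g$ determines a Levi subalgebra $\g(I)$,
with center $\ft(I)$ and derived algebra $\s(I)$. We call $I$
{\it basic} if $\s(I)$ is basic, and then we put
$$
X(I):=\overline{G\bigl((\ft(I)\times\ft(I))+Y(\s(I))\bigr)}.
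$$
For $I=\{\alpha\}$ this is Popov's component. Our main result is the
following.

\begin{theorem}\label{main}\
\begin{enumerate}
\item[\rm(i)] For every basic $I$, the variety $X(I)$ is an irreducible
component of $\irC$ of codimension $c(\s(I))$ in $\C$. One has
$X(I)=X(I')$ if and only if $I$ and $I'$ are conjugate under the Weyl
group.
\item[\rm(ii)] If $\g$ has no simple ideal of type $\ty E_6$, $\ty E_7$
or $\ty E_8$, then $\irC$ has no other irreducible components.
\item[\rm(iii)] For arbitrary $\g$, any other irreducible component has
codimension at least $7$ in $\C$.
\end{enumerate}
\end{theorem}

So, for simple $\g$ not of type $\ty E$, the complete list of the
codimensions of the components is
$$
\begin{array}{c|c|c|c|c}
\ty A_r&\ty C_r\ (r\geqslant2)&\ty B_r\ (r\geqslant3),\ \ty F_4&
\ty D_r\ (r\geqslant4)&\ty G_2\\ \hline
4&3,\,4,\,4&3,\,4,\,4,\,4&4,\,6&2,\,4,\,4
\end{array}
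$$
In type $\ty E$ the list begins with $4,6$. Taking the smallest entry
recovers \eqref{popov}. The next statement holds with no restriction on
the type.

\begin{corollary}\label{cor}
Let $\g$ be noncommutative. Then $\irC$ is irreducible if and only if
$[\g,\g]$ is simple of type $\ty A$. It is equidimensional if and only
if all simple ideals of $\g$ are of type $\ty A$.
\end{corollary}
\end{para}

\begin{para}
For classical algebras we determine all irregular pairs. A commuting
pair $z=(x,y)$ of operators on a finite-dimensional space $V$ makes $V$
a module over $k[T_1,T_2]$. For $p=(p_1,p_2)\in k^2$ put
$$
a_p:=\dim\bigl(\Ker(x-p_1)\cap\Ker(y-p_2)\bigr),\quad
b_p:=\dim V/\bigl((x-p_1)V+(y-p_2)V\bigr).
$$

\begin{theorem}\label{criterion}\
\begin{enumerate}
\item[\rm(i)] Let $\g$ be $\gl(V)$, $\fsp(V)$, or $\so(V)$ with
$\dim V$ odd. A pair $z\in\C$ is irregular if and only if
$\min(a_p,b_p)\geqslant2$ for some $p$.
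\item[\rm(ii)] Let $\g=\so(V)$ with $\dim V$ even. A pair $z\in\C$ is
irregular if and only if one of the following holds:
\begin{enumerate}
\item[\rm(a)] $\min(a_p,b_p)\geqslant2$ for some $p\neq0$;
\item[\rm(b)] $a_0\geqslant3$;
\item[\rm(c)] $V$ has a submodule isomorphic to $N\oplus N$, where $N$
is an indecomposable two-dimensional module on which $x$ and $y$ are
nilpotent.
\end{enumerate}
\end{enumerate}
\end{theorem}

Regular pairs in $\gl(V)$ were studied in \cite{NSa}, \cite{NSe}, and
we claim no priority for the criterion in that case. The regular pairs
that admit a compatible bigrading are the principal nilpotent pairs,
classified in \cite{Gi}, \cite{EP}. Yu \cite{Y} showed that in types
$\ty A$ and $\ty D$ no bigraded pair has a centralizer of dimension
$r+1$. By Theorem \ref{main} and Subsection \ref{YY}, no commuting pair
at all has such a centralizer in these types.
\end{para}

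\begin{para}
We expect Theorem \ref{main}(ii) to hold in type $\ty E$ as well, but we
have not proved this. By Lemma \ref{levi}, what remains is to show that
for $\ty E_6$, $\ty E_7$, $\ty E_8$ no component of $\irC$ consists of
nilpotent pairs.

Reduction to Levi subalgebras, projection to nilpotent orbits and the
action of ${\rm GL}_2$ are standard tools here; see \cite{R}, \cite{Pr},
\cite{P}. For classical algebras we combine them with a lower bound for
the dimension of certain incidence varieties, which comes from linear
relations among their equations. For $\ty F_4$, and for the bound $7$ in
Theorem \ref{main}(iii), we use known data on centralizers \cite{LT},
\cite{dG1}, \cite{dG2}. These data, partly obtained by computer, are
stated where they are needed.
\end{para}

\begin{para}{\it Notational conventions.}

A pair is {\it nilpotent} if both its members are. A {\it component} is
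an irreducible component. The set of simple roots is $\Delta$, numbered
as in Bourbaki.

$V^z$ is the common kernel of the members of $z$ in a $\g$-module $V$.

$\fl(z)$ is the centralizer of the semisimple parts of the members of
$z$. It is a Levi subalgebra, and $\g_z=\fl(z)_z$.

A nilpotent element $e$ is included in an $\fsl_2$-triple $(e,h,f)$. The
eigenspaces of $\ad h$ in $\g$ and $\g_e$ are $\g(j)$ and $\g_e(j)$, so
that $\fu_e=\bigoplus_{j>0}\g_e(j)$. For nilpotent orbits we refer to
\cite{CM}.

As in \cite{P}, $\I(\g_e):=\{y\in\g_e\mid (e,y)\in\irC\}$.
\end{para}

\section{\bf Nilpotent components}

\begin{para}
The group ${\rm GL}_2$ acts on $\C$ by linear substitutions in $x,y$,
and this action does not change $\g_z$. So every component of $\irC$ is
stable under $G\times{\rm GL}_2$. We call a component {\it nilpotent} if
it consists of nilpotent pairs.

\begin{lemma}\label{levi}
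Let $\s(I)$ be simple and let $Y$ be a nilpotent component of
$\C(\s(I))^{\rm irr}$. Then $\overline{G((\ft(I)\times\ft(I))+Y)}$ is a
component of $\irC$ whose codimension in $\C$ equals that of $Y$ in
$\C(\s(I))$. Every component of $\irC$ has this form.
\end{lemma}

\begin{proof}
Let $\fl$ be a Levi subalgebra and $L\subseteq G$ the corresponding
subgroup. Let $\C(\fl)^\circ$ be the open set of those $z\in\C(\fl)$
that do not have the joint eigenvalue $(0,0)$ on $\g/\fl$. For such $z$
we have $\fl(z)\subseteq\fl$ and $\g_z=\fl_z$.

The morphism $G\times^L\C(\fl)^\circ\to\C$ is \'etale. Indeed, by
${\rm GL}_2$-equivariance it is enough to check this where $\ad x$ is
invertible on $\g/\fl$. There $\g_x\subseteq\fl$, so the morphism is the
base change of $G\times^L\fl\to\g$ along $(x,y)\mapsto x$, and
$G\times^L\fl\to\g$ is \'etale at such $x$. Consequently, if $X'$ is a
component of $\C(\fl)^{\rm irr}$ that meets $\C(\fl)^\circ$, then
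$\overline{G(X')}$ is a component of $\irC$ of the same codimension.
This gives the first assertion.

Now let $X$ be any component of $\irC$. Choose $z\in X$ that lies on no
other component and has the least value of $\dim\fl(z)$ on $X$. Put
$\fl=\fl(z)$, and let $X'$ be a component of $\C(\fl)^{\rm irr}$ through
$z$. Then $\overline{G(X')}=X$. By minimality, $\fl(z')=\fl$ for all
$z'\in X'\cap\C(\fl)^\circ$. So the projection of $X'$ to
$\C([\fl,\fl])$ consists of nilpotent pairs. But $X'$ is the product of a
component of the irregular locus of one simple ideal of $\fl$ with the
commuting varieties of the center and of the other simple ideals. Hence
there are no other simple ideals, and that component is nilpotent.
\end{proof}

\begin{lemma}\label{pencil}
Let $Y\subseteq\C$ be an irreducible closed $G\times{\rm GL}_2$-stable
set of nilpotent pairs, and let $G(e)$ be the dense orbit in its first
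projection. If $(e,y)\in Y$, then $e+ky\subseteq\overline{G(e)}$ and
$y\in\fu_e$.
\end{lemma}

\begin{proof}
We have $(e+ty,y)\in Y$ for all $t$. This gives the inclusion, and shows
that $y$ lies in the tangent space $[\g,e]$ to $G(e)$.
\end{proof}
\end{para}

\begin{para}\label{YY}
Let $\s$ be basic and let $e$ be as in Subsection \ref{basic}. This
element is even, and $\dim\s_e(0)=3,1,0,1,2$ in the five cases. Since
$\dim Y(\s)=\dim\s-\dim\s_e(0)$, the codimension of $Y(\s)$ in $\C(\s)$
is $c(\s)$.

The algebra $\fn:=\bigoplus_{j>0}\s(j)$ is zero for $\ty A_1$ and
commutative of dimension $3$ for $\ty B_2$. For $\ty G_2$, $\ty B_3$,
$\ty D_4$ it is the Heisenberg algebra of dimension $5$, $7$, $9$. So
$\C(\fn)$ is irreducible. As the conjugates of $e$ are dense in $\fn$,
the variety $Y(\s)$ is the closure of the union of the conjugates of
$\C(\fn)$.

The centralizer of a pair in a Heisenberg algebra has codimension at
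most $2$. Hence on $Y(\s)$ we have
$\dim\s_z-\rk\s\geqslant2,1,1,2,3$ in the five cases. Therefore
\begin{equation}\label{EinC}
\E=\E(\g):=\bigcup_{I\ {\rm basic}}X(I)\subseteq\irC .
\end{equation}
Clearly $\E(\fl)\subseteq\E(\g)$ for a Levi subalgebra $\fl$. Also
$\E(\g_1)\times\C(\g_2)\subseteq\E(\g_1\oplus\g_2)$, by Richardson's
theorem.
\end{para}

\begin{para}
We shall use the following form of induction of nilpotent orbits;
cf.\ \cite{LS}.

\begin{lemma}\label{limit}
Let $e$ be an even nilpotent element. Suppose that $I\subseteq\Delta$
contains all nodes labelled $0$ in the weighted diagram of $e$, and that
the restriction of this diagram to $I$ is the diagram of a nilpotent
element $e'\in\s(I)$. Let $B\subseteq\g(I)_{e'}$ be a closed cone of
codimension $c$. Then there is a closed cone $B_0\subseteq\g_e$ of
codimension $c$ such that
$$
\{e\}\times B_0\subseteq\overline{G\bigl((\ft(I)+e')\times B\bigr)}.
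$$
If $B$ is an ideal, then $B_0$ can be taken to be an ideal.
\end{lemma}

\begin{proof}
We may take $h$ dominant, $e$ general in $\g(2)$, and $e'$ equal to the
projection of $e$ to $\g(I)$. Choose $s\in\ft(I)$ with $\g_s=\g(I)$, and
put $x_t=e+ts$. For $t\neq0$, the operator $\ad(ts+e')$ is invertible on
the nilradical of the standard parabolic subalgebra with Levi part
$\g(I)$. So $x_t=u_t(ts+e')$ for a unique $u_t$ in the corresponding
unipotent group. Since $e$ and $e'$ are even,
$$
\dim\g_{x_t}=\dim\g(I)_{e'}=\dim\g(0)=\dim\g_e .
$$
Thus the algebras $\g_{x_t}$ form a vector bundle over the affine line.
Take for $B_0$ the fiber at $t=0$ of the closure of the family $u_t(B)$.
\end{proof}
\end{para}

\section{\bf Regular pairs in classical Lie algebras}\label{regular}

\begin{para}
In this section and the next, $\g$ is $\gl(V)$, $\fsp(V)$ or $\so(V)$,
and $n=\dim V$. Let $\cS\subseteq\C$ be the set of pairs that Theorem
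\ref{criterion} declares irregular. Here we prove

\begin{lemma}\label{CinS}
$\irC\subseteq\cS$.
\end{lemma}

Let $V=\bigoplus V_p$ be the decomposition into joint generalized
eigenspaces of $z$. For $\gl(V)$, the algebra $\fl(z)$ is the sum of the
$\gl(V_p)$. In the other cases it is the sum of $\fsp(V_0)$ or
$\so(V_0)$ and of one $\gl(V_p)$ for each pair $\pm p\neq0$. The pair
$z$ lies in $\cS$ if and only if its projection to one of these summands
lies in the corresponding set $\cS$. The same is true for $\irC$. So, to
prove the lemma, we may assume that $z$ is nilpotent.

Put $R=k[[T_1,T_2]]$, and let $\fm$ be its maximal ideal. If $b_0=1$,
then $V=R/J$ for an ideal $J$, and ${\rm End}_RV=R/J$ has dimension $n$.
If $a_0=1$, the same applies to $V^*$. This settles the case of
$\gl(V)$.
\end{para}

\begin{para}\label{cyclic}
From now on $V$ carries a form $(\ ,\ )$, so $a_0=b_0$. Let $a_0=1$ and
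$V=R/J$. Passing to the adjoint operator induces on ${\rm End}_RV=R/J$
the involution $\sigma\colon T_i\mapsto-T_i$. Thus $\g_z$ is the odd
part of $R/J$.

The Koszul homology of $V$ has dimensions $1,2,1$. So $J=(f,g)$, where
$f,g$ may be taken to be polynomials with $\sigma f=\varepsilon_1f$ and
$\sigma g=\varepsilon_2g$. The Koszul homology is the exterior algebra
on $J/\fm J$. Comparing the Lefschetz numbers of $\sigma$ on the Koszul
complex and on its homology, we get
$$
4\tr(\sigma\,|\,R/J)=(1-\varepsilon_1)(1-\varepsilon_2).
$$
Hence the trace is $0$ or $1$, and $\dim\g_z=\lfloor n/2\rfloor=r$. This
proves Lemma \ref{CinS} except when $\g=\so(V)$, $n$ is even and
$a_0=2$.

If $\g=\so(V)$ and $a_0=1$, then the functional $(1,\cdot)$ is even and
does not vanish on the socle of $R/J$. So the socle is even, that is,
$\varepsilon_1\varepsilon_2=1$. If moreover $n$ is even, the trace is
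$0$, and therefore {\it both $f$ and $g$ are even}.
\end{para}

\begin{para}
For the remaining case we need some preparation. Let $\g=\so(V)$ and let
$z$ be nilpotent. Write $u\wedge v$ for the operator
$w\mapsto(v,w)u-(u,w)v$. For $\eta=(\eta_1,\eta_2)\in V^2$ put
$u\wedge\eta=(u\wedge\eta_1,u\wedge\eta_2)$.

The space $H^1(V)$ consists of the cocycles $\eta$, defined by
$x\eta_2=y\eta_1$, modulo the pairs $(xw,yw)$. The space $H_1(V)$
consists of the cycles $u$, defined by $xu_1+yu_2=0$, modulo the
boundaries $(yw,-xw)$. Both have dimension $2a_0$, and they are dual to
each other by means of
$\langle\eta,u\rangle=(\eta_1,u_1)+(\eta_2,u_2)$.

For an even polynomial $q\in\fm$, let $\hat q$ be its symmetrization in
the free associative algebra on $T_1,T_2$. Write
$\hat q=T_1\hat q_1+T_2\hat q_2$, and let $q_i\in\fm$ be the commutative
image of $\hat q_i$.

\begin{lemma}\label{test}
Let $V=R/J$, let $s$ span $V^z$, and let $\eta\in V^2$ satisfy
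$s\wedge\eta\in[\g,z]$. Then $\langle\eta,(q_1,q_2)\rangle=0$ for every
even polynomial $q\in J$.
\end{lemma}

\begin{proof}
Let $D(c)$ be the derivative of $\hat q$ at $z$ in the direction
$c\in\gl(V)^2$. Then $D([\xi,z])=[\xi,q(z)]=0$. Put
$c_i=(\eta_i,\cdot)s$, so that $s\wedge\eta=c-c^*$. The element $\hat q$
is even and is unchanged by reversing words, so $D(-c^*)=D(c)^*$. Since
$xc_i=yc_i=0$, we have $D(c)=c_1q_1(z)+c_2q_2(z)$. Therefore
$$
0=\bigl(D(c-c^*)1,1\bigr)=2\,(s,1)\,\langle\eta,(q_1,q_2)\rangle ,
$$
and $(s,1)\neq0$.
\end{proof}

Next let $z$ be a nilpotent pair that kills an isotropic vector
$s\neq0$. Write $V=ks\oplus V'\oplus ks^*$, where $s,s^*$ is a
hyperbolic pair and $V'$ is its orthogonal complement. Then
$z=z'+s\wedge\eta$, where $z'\in\C(\so(V'))$ and $\eta$ is a cocycle of
$V'$. Conversely, any such $z'$ and $\eta$ give a commuting pair. The
algebra ${\mathfrak d}=\so(V')_{z'}\oplus k(s\wedge s^*)$ acts on
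$s\wedge V'\simeq V'$, and hence on $H^1(V')$.

Consider the grading
$$
\so(V)=(s^*\wedge V')\oplus\bigl(\so(V')\oplus k(s\wedge s^*)\bigr)
\oplus(s\wedge V').
$$
If $\xi=s^*\wedge v+\xi_0+s\wedge w$ commutes with $z$, the terms of
degrees $-1$ and $0$ of $[\xi,z]$ give
\begin{equation}\label{cond}
v\in V'^{z'},\qquad(\eta_1,v)=(\eta_2,v)=0,\qquad
v\wedge\eta\in[\so(V'),z'].
\end{equation}
Suppose that only $v=0$ satisfies \eqref{cond}. Then
$\xi_0\in{\mathfrak d}$, and the term of degree $1$ says that
$\xi_0\eta$ is the coboundary of $w$. Hence in this case
\begin{equation}\label{hecke}
\dim\so(V)_z=\dim V'^{z'}+\dim\so(V')_{z'}+1-\dim{\mathfrak d}[\eta],
\end{equation}
where $[\eta]$ is the class of $\eta$ in $H^1(V')$.
\end{para}

\begin{para}{\it End of the proof of Lemma {\rm\ref{CinS}}.}
Let $n=2r$ and $a_0=2$, and suppose that condition (c) of Theorem
\ref{criterion} fails. If $V^z$ contains a nonisotropic vector $v$, then
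$V_1=v^\perp$ is cyclic, and
$\g_z=\so(V_1)_z\oplus(v\wedge V_1^z)$ has dimension $(r-1)+1$. So
assume that $V^z$ is totally isotropic.

For a cocycle $\eta$ define $\varphi_\eta\colon V^z\to k^2$ by
$v\mapsto((\eta_1,v),(\eta_2,v))$. The failure of (c) means that there
is no $p\neq0$ such that $(p_1v,p_2v)$ is a boundary for every
$v\in V^z$. By duality, the images of the $\varphi_\eta$ do not lie in
one line. A linear space of singular $2\times2$ matrices has a common
kernel, or else has all its images in one line. So there are two cases.

(a) {\it All $\varphi_\eta$ kill a vector $s_0\neq0$.} Then
$(p_1s_0,p_2s_0)$ is a boundary for every $p$. Take
$s\in V^z\setminus ks_0$. Then $(p_1s,p_2s)$ is not a boundary for any
$p\neq0$. So $V/ks$ has a one-dimensional socle, and so does
$V'=s^\perp/ks$. Write $V'=R/J$ and $z=z'+s\wedge\eta$. We have
$[\eta]\neq0$, for otherwise $a_0=3$.

By Subsection \ref{cyclic}, $J$ has even generators $f,g$, and the
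cycles $(f_1,f_2)$, $(g_1,g_2)$ span $H_1(V')=J/\fm J$. Lemma
\ref{test}, applied to $V'$, shows that only $v=0$ satisfies
\eqref{cond}. As $[\eta]\in{\mathfrak d}[\eta]$, formula \eqref{hecke}
gives $\dim\g_z\leqslant1+(r-1)+1-1=r$.

(b) {\it Some $\varphi_\eta$ is bijective.} Form the space
$\widetilde V=ks\oplus V\oplus ks^*$ and the pair
$\widetilde z=z+s\wedge\eta$. Its common kernel is $ks$. Thus
$\widetilde z$ is regular, and $\widetilde V=R/J$ with generator $s^*$,
where $J=(f,g)$ and $f,g$ are even. Moreover $V=\fm/J'$, where $J'/J$ is
the socle of $R/J$. This socle is spanned by $\delta=f_1g_2-f_2g_1$.
Since $T_1\delta=g_2f-f_2g$ and $T_2\delta=f_1g-g_1f$, we have
$\fm J'=\fm J$.

If $q$ is a linear combination of $f,g$ and $(q_1,q_2)$ is a boundary in
$V$, then $q\in\fm J'=\fm J$, so $q=0$. Hence $(f_1,f_2)$ and
$(g_1,g_2)$ are linearly independent in the four-dimensional space
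$H_1(V)$. For $\xi\in{\mathfrak d}$ we have
$s\wedge\xi\eta=[\xi,\widetilde z]$. By Lemma \ref{test},
${\mathfrak d}[\eta]$ is therefore orthogonal to these two cycles, and
$\dim{\mathfrak d}[\eta]\leqslant2$. Formula \eqref{hecke} applies to
$\widetilde V$ because $\varphi_\eta$ is injective. It gives
$r+1\geqslant2+\dim\g_z+1-2$, so $z$ is regular. \qed
\end{para}

\section{\bf Irregular pairs in classical Lie algebras}

\begin{para}
This section is devoted to the proof of

\begin{lemma}\label{SinE}
$\cS\subseteq\E$.
\end{lemma}

We use induction on $n$. If $z\in\cS$ and $\fl(z)\neq\g$, then
$z\in\E(\fl(z))\subseteq\E$ by induction. In $\gl(V)$ we may also
subtract scalars. So it is enough to treat nilpotent pairs.

We shall cover the nilpotent part of $\cS$, up to the action of
${\rm GL}_2$, by the images of a few incidence varieties. Each of them
maps into $\cS$, and $x$ has a nonzero kernel at each of its points.
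Call a component $Z$ of such a variety {\it bad} if its image is not
contained in $\E$. By induction, all pairs in the image of a bad
component are nilpotent. We must show that there are no bad components.
A {\it general} point of $Z$ is assumed, in particular, to lie on no
other component and to have its image outside $\E$.
\end{para}

\begin{para}\label{bounds}
Each incidence variety is the zero set of the section $[x,y]$ of a
vector bundle $\mathcal V$ on a smooth equidimensional variety $P$. A
{\it relation} is a local section of $\mathcal V^*$ that vanishes
identically on $[x,y]$. Let $d$ be the largest number of relations that
are linearly independent at some point of $Z$. Near such a point,
$[x,y]$ is a section of a subbundle of corank $d$. Hence
\begin{equation}\label{lower}
\dim Z\geqslant\dim P-\rk\mathcal V+d .
\end{equation}
Upper bounds will come from the next lemma.

\begin{lemma}\label{blocks}
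Let $x\in\g$ be nilpotent, and let $F=(F_1\subset\dots\subset F_a)$ be a
flag in $\Ker x$ with $\dim F_j=j$. Then $V$ is a direct sum of Jordan
blocks of $x$ such that every $F_j$ is a sum of socles of blocks.

For $\gl(V)$, a second flag, in $\Ker x^*\subseteq V^*$, can at the same
time be adapted to the dual decomposition. For $\fsp(V)$ and $\so(V)$,
the decomposition can be taken to be an orthogonal sum of nondegenerate
{\rm(}{\it single}{\rm)} blocks and of {\it couples} of dual isotropic
blocks. In particular, $G$ has finitely many orbits on these data.
\end{lemma}

\begin{proof}
The space $K=\Ker x$ is filtered by its intersections with the images of
the powers of $x$. The graded piece $K_i$ is the multiplicity space of
blocks of size $i$. In the presence of a form, $K_i$ has a nondegenerate
form. It is symmetric for odd $i$ in the orthogonal case and for even
$i$ in the symplectic case, and alternating otherwise.

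By the standard description of centralizers, the unipotent radical of
$G_x$ maps onto the unipotent radical of the stabilizer of this
filtration in ${\rm GL}(K)$. For $\gl(V)$ it maps onto the product of the
two such groups for $\Ker x$ and $\Ker x^*$. So we may assume that the
flags are compatible with a splitting $K=\bigoplus K_i$ that comes from a
Jordan decomposition. It remains to choose bases of the $K_i$. Any two
flags in a vector space have a common adapted basis. A flag in an
orthogonal or symplectic space has an adapted basis with a monomial Gram
matrix.
\end{proof}

Call a block {\it marked} if its socle lies in $F_a$. The triples
$(x,F,y)$, with $(x,F)$ in one orbit and $y$ in the stabilizer
$\g_{x,F}$, form a variety of dimension $m$. Consider an irreducible
$G$-stable family of such triples with $x$ nilpotent. By the lemma, the
general $(x,F)$ lies in one orbit. So the family has dimension
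\begin{equation}\label{upper}
m-\rho,
\end{equation}
where $\rho$ is the codimension in $\g_{x,F}$ of the set of those $y$
that occur. In our families $yF_j\subseteq F_{j-1}$ for all $j$. Looking
at the diagonal elements of $\g_{x,F}$, we see that $\rho\geqslant a$ for
$\gl(V)$. For $\fsp(V)$ and $\so(V)$, we see that $\rho$ is at least the
number of couples that contain a marked block.
\end{para}

\begin{para}{\it Case $\g=\gl(V)$.}
Consider the quadruples $(U,W,x,y)$ with $\dim U=\cod_VW=2$,
$x,y\in\Hom(V/U,W)\subset\g$ and $[x,y]=0$. Here $\mathcal V$ has fiber
$\Hom(V/U,W)$. For a bad component $Z$, inequality \eqref{lower} gives
$\dim Z\geqslant n^2-4+d$. Adding full flags in $U$ and in $(V/W)^*$, we
get $\dim Z+2\leqslant n^2-2$ from \eqref{upper}. So $d=0$.

The trace is a relation, so it vanishes on $\Hom(V/U,W)$. This means that
$W\subseteq U$. If $n=2$, then $z=0\in\E$. Let $n>2$. Any two elements of
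$\Hom(V/U,W)$ commute, so a general pair is diagonal in suitable bases of
$V/U$ and $W$. Thus $V$ is the sum of $4-n$ trivial modules and of $n-2$
planes, on which $z$ acts as $(e_i,c_ie_i)$ with $e_i$ nilpotent of rank
one. Deform the $e_i$ to non-nilpotent operators of rank one. This
exhibits $z$ as a limit of pairs $z'\in\cS$ with $\fl(z')\neq\g$. Hence
$z\in\E$, a contradiction.
\end{para}

\begin{para}\label{forms}
Now let $\g$ be $\so(V)$ or $\fsp(V)$. For $W\subseteq V$, the algebra
$\g^W:=\{\xi\in\g\mid\xi W=0\}$ is identified with $\Lambda^2W^\perp$ or
$S^2W^\perp$ respectively. At every point of the incidence varieties
below, $x\in\g^W$, the operator $y$ preserves $W$, and $\tr(y|W)=0$. The
bundle $\mathcal V$ has fiber $\g^W$. We use two kinds of relations.

The first are the functionals $\tr(u\,\cdot)$ for $u=x,y,x^3$. On $\g^W$
they are linearly independent exactly when the operators induced by these
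$u$ on
$$M:=W^\perp/(W\cap W^\perp)$$
are linearly independent. A single block of size $\lambda$ contributes to
$M$ a block of size $\max(\lambda-2,0)$ if it is marked, and of size
$\lambda$ otherwise.

The second is the differential $\det'_x$ at $x$ of the determinant on
$S^2W^\perp$, or the differential $\Pf'_x$ of the Pfaffian on
$\Lambda^2W^\perp$ when $\dim W^\perp$ is even. These are relations
because $y$ is traceless on $W^\perp$. If $y\in\g^W$ identically, we may
use $\det'_y$ as well. Provided $W^\perp\neq0$, we have $\det'_x\neq0$
when $\dim(\Ker x/W)\leqslant1$, and $\Pf'_x\neq0$ when
$\dim(\Ker x/W)\leqslant2$.

Let $(W,x,y)$ be a general point of a bad component $Z$. Then
$(W,x,y+\xi)\in Z$ for all $\xi\in\g^W_x:=\g^W\cap\g_x$. So $\g^W_x$
consists of nilpotent elements. Apply Lemma \ref{blocks} to a full flag
in $W$. It follows that
\begin{equation}\label{distinct}
\begin{gathered}
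\mbox{every couple contains a marked block, and}\\
\mbox{the unmarked single blocks have distinct sizes.}
\end{gathered}
\end{equation}
\end{para}

\begin{para}\label{soker}{\it Case $\g=\so(V)$, large common kernel.}
Put $a=2$ if $n$ is odd, and $a=3$ if $n$ is even. Consider the triples
$(W,x,y)$ with $\dim W=a$, $x,y\in\g^W$ and $[x,y]=0$. For a bad
component $Z$, \eqref{lower} and \eqref{upper} give
$$
m-\tbinom a2+d\leqslant\dim Z= m-\rho-\tbinom a2 .
$$
So $d=\rho=0$. Thus all blocks are single, and $x$ acts on $M$ by zero.
The marked blocks have size $1$ or $3$, and there is at most one unmarked
block, of size $1$. By parity there is exactly one. Also $y\in\fu_x$ by
Lemma \ref{pencil}.

If $n$ is odd, then $x$ has type $(1,1,1)$, $(3,1,1)$ or $(3,3,1)$, and
$z\in Y(\g)$. If $n$ is even, then $x$ has type $(1,1,1,1)$, $(3,3,1,1)$,
$(3,1,1,1)$ or $(3,3,3,1)$. In the first two cases $z\in\E$ by
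definition.

In the last two cases $\g(0)$ is $\gl_1\oplus\so_4$ or
$\gl_3\oplus\so_4$. Apply Lemma \ref{limit} with $\g(I)=\g(0)$ and
$e'=0$, taking for $B$ the ideal complementary to one simple ideal of
$\so_4$. We get an ideal $B_0\subset\g_x$ of codimension $3$ such that
$\{x\}\times B_0\subseteq\E$. Here $\g_x(0)=\so_3$, and its invariants in
$\g_x$ form the line $kx$. So $\so_3$ cannot act trivially on
$\g_x/B_0$, and is not contained in $B_0$. It follows that
$\g_x/B_0\simeq\so_3$, whence $B_0=\fu_x$. In all cases $z\in\E$, a
contradiction.
\end{para}

\begin{para}{\it Case $\g=\so(V)$, $n$ even, condition {\rm(c)}.}
For $\tau\in k$, let $\nu_\tau$ be the sum of two companion matrices of
$T^2-\tau$. Consider the quadruples $(\tau,\iota,x,y)$, where
$\iota\colon k^4\to V$ is injective, $x,y\in\g$, and
$$x\iota=0,\qquad y\iota=\iota\nu_\tau,\qquad[x,y]=0.$$
Put $W=\iota(k^4)$. The pair $z$ satisfies condition (a) of Theorem
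\ref{criterion} if $\tau\neq0$, and condition (c) if $\tau=0$. Up to
${\rm GL}_2$, every pair satisfying (c) occurs.

The symmetric forms on $k^4$ for which $\nu_\tau$ is skew make up a
vector bundle of rank $4$ over the $\tau$-line. The map that sends an
injection $\iota$ to its Gram matrix is smooth. So the admissible
$(\tau,\iota)$ form a smooth variety of dimension $4n-5$. Over it, $x$
ranges over $\g^W$ and $y$ over a coset of $\g^W$, and
$\dim\g^W=m-4n+10$. Hence $\dim Z\geqslant m+5+d$ for a bad component
$Z$.

On $Z$ we have $\tau=0$. The full flags $F$ of $W$ with $F_2=yW$ form a
surface, and they satisfy $yF_j\subseteq F_{j-1}$. Given $W$ and $y$, the
choice of $\iota$ depends on $8$ parameters. So
$\dim Z+2-8\leqslant m-\rho$, and therefore
$$d+\rho\leqslant1.$$
If $n=4$, then $x=0$ and $y$ lies in a simple ideal of $\so_4$, so
$z\in\E$. Let $n\geqslant6$.

Suppose that there are two unmarked single blocks, with sum $V'$. By
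\eqref{distinct}, $x\neq0$ on $V'$. The algebra
$\so(V')_x\subseteq\g^W_x$ has dimension at least $2$ and acts faithfully
on $M$. So some $y+\xi$ is not proportional to $x$ on $M$, which gives
$d\geqslant2$. This is impossible.

Hence there is at most one unmarked single block, and at most one couple.
So $\dim\Ker x\leqslant6$ and $\Pf'_x\neq0$. Therefore $d=1$, $\rho=0$,
and all blocks are single. Their number is even, so $W=\Ker x$. Now
$\Pf'_x(x)\neq0$ while $\tr(x^2)=0$. As $d=1$, the relation
$\tr(x\,\cdot)$ vanishes on $\g^W$. So all blocks have size $1$ or $3$.

On each $K_i$, the operator induced by $y$ is skew and strictly
triangular in an orthogonal basis, hence zero. So $y\in\fu_x$; it maps
$W$ into $K_3$ and kills $K_3$. Since $y|W$ has rank $2$, the type of $x$
is $(3,3,1,1)$. Thus $z\in Y(\so_8)$, a contradiction.
\end{para}

\begin{para}{\it Case $\g=\fsp(V)$.}
Consider the triples $(W,x,y)$ with $\dim W=2$, $x,y\in\g^W$ and
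$[x,y]=0$. Among the bad components choose $Z$ with the least general
value of $a_0$. By \eqref{lower} and \eqref{upper},
$m-3+d\leqslant\dim Z= m-\rho-1$. Thus
$$d+\rho\leqslant2.$$
Let $(W,x,y)$ be general in $Z$. Then $(W,x,y')\in Z$ for every
$y'\in\g^W_x$, and $\g^W_x\subseteq\fu_x$ by Lemma \ref{pencil}. Let
$W_i\subseteq K_i$ be the graded pieces of $W$.

Suppose that $K_i\neq0$ for some odd $i$. No nonzero element of
$\fsp(K_i)\subseteq\g_x(0)$ kills $W_i$, so $W_i=K_i$ and this space has
dimension $2$. Then $\g_{x,F}$ induces a Borel subalgebra of $\fsl(W)$ on
$W$, whence $\rho\geqslant2$ and $d=0$. So $x$ acts on $M$ by zero, and
there are no other blocks. As $\det'_x=0$, we get $W^\perp=0$. Thus $n=2$
and $z=0\in\E$, a contradiction.

So all block sizes are even. Let $H\subseteq{\rm GL}(K)$ be the
stabilizer of the filtration of $K=\Ker x$. The algebra $\fu_x$ maps onto
the nilradical of ${\rm Lie}\,H$, and the condition $yW=0$ depends only
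on the image of $y$. This condition is invariant under the connected
group $H$. So $Z$ contains points $(W',x,y')$ for all $W'\in H(W)$, and
the general $W$ is general in its $H$-orbit. In particular, all $W_i$ are
nondegenerate, and we may take all blocks single.

Let $\lambda_1\geqslant\lambda_2$ be the sizes of the marked blocks,
which we number $1$ and $2$. Let $x_j\in\g^W_x$ be the restriction of $x$
to the $j$th block. In each of the next three cases we find three
independent relations at a point $(W,x,y')$, contrary to $d\leqslant2$.

(a) {\it There is no unmarked block, and $\lambda_1\geqslant4$.} Take
$y'=x_1+2x_2$. The values of $\det'_x$ and $\det'_{y'}$ on $x_1,x_2$ are
proportional to $(\lambda_1-1,\lambda_2-1)$ and
$(\lambda_1-1,(\lambda_2-1)/2)$. The relation $\tr(x\,\cdot)$ is nonzero
and vanishes on $x_1,x_2$.

(b) {\it Some unmarked block has size at least $4$, and $x_j\neq0$ on $M$
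for another block $j$.} Take $y'=x_j$. Then $x$, $x^3$, $y'$ are
independent on $M$.

(c) {\it There is just one unmarked block, it has size $2$, and
$\lambda_1\geqslant4$.} Let $u,w$ span the socles of the first block and
of the unmarked one. Choose $u',w'$ in these blocks with $xu'=u$ and
$xw'=w$. Take $y'=u'w-uw'\in S^2W^\perp$, which commutes with $x$. The
relation $\det'_x$ is a nonzero multiple of $\tr(w^2\,\cdot)$, and $x$,
$w^2$, $y'$ are independent in $S^2M$.

By \eqref{distinct}, it remains to consider $\lambda_1=\lambda_2=2$ with
at most one unmarked block. If there is none, then $z\in Y(\fsp_4)$. If
it has size $2$, then $x,y$ are general elements of $S^2K$, so they can
be diagonalized simultaneously. Hence
$z\in Y(\fsp_4)\times\C(\fsp_2)\subseteq\E$.

Finally, let the unmarked block have size at least $4$. Then $y\in\fu_x$
kills its socle, so $a_0=3$. Let $W'$ be spanned by this socle and that
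of the first block. The linear space $\{y'\in\fu_x\mid y'W'=0\}$ contains
$y$. Its general element $y'$ does not kill the socle of the second
block, and satisfies $(x,y')\notin\E$. So $(W',x,y')$ lies on a bad
component on which the general value of $a_0$ is $2$. This contradicts
the choice of $Z$, and completes the proof of Lemma \ref{SinE}. \qed
\end{para}

\section{\bf Varieties \boldmath$Y(\so_7)$ and $Y(\so_8)$}

\begin{lemma}\label{B3}
In $\g=\so_7$, the variety $Y(\g)$ is not contained in $X(I)$, where $I$
is of type $\ty B_2$.
\end{lemma}

\begin{proof}
A general pair in $X(I)$ has the following property: there are a line
$ks\subseteq V^z$ and a four-dimensional subspace $W$ with
$xW+yW\subseteq ks$. Indeed, the algebra $\fn\subset\so_5$ is
$s\wedge s^\perp$, and we take $W=s^\perp\subset k^5$. This property is
closed, so it holds on all of $X(I)$.

Give $A=k[T_1,T_2]/(T_1^3,T_2^3)$ the symmetric form whose value on
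$(u,v)$ is the coefficient of $T_1^2T_2^2$ in $\sigma(u)v$. Then
$V=\fm A/A_4=A_1\oplus A_2\oplus A_3$ is an orthogonal space of dimension
$7$. Multiplication by $T_1,T_2$ defines a pair $z$ in the nilradical of
the stabilizer of the isotropic plane $A_3$. So $z\in Y(\g)$ by
Subsection \ref{YY}.

Here $V^z=A_3$. Let $ks\subset A_3$ be the kernel of the functional
$\psi$ with values $\alpha,\beta$ on $T_1^2T_2$, $T_1T_2^2$. A vector
that $x$ and $y$ map into $ks$ lies in $A_2\oplus A_3$. In the basis
$T_1^2,T_1T_2,T_2^2$ of $A_2$, the functionals $\psi x$ and $\psi y$ are
$(0,\alpha,\beta)$ and $(\alpha,\beta,0)$. They are independent, so these
vectors form a space of dimension only $3$.
\end{proof}

\begin{lemma}\label{D4}
In $\g=\so_8$, the variety $Y(\g)$ is not contained in $X(\{\alpha\})$
for any $\alpha\in\Delta$.
\end{lemma}

\begin{proof}
Put $\g_j=\g(2j)$ for the grading of Subsection \ref{YY}. Then
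$\g_2=ke_\theta$ and $\g_0=\fa\oplus kh$, where $\fa=\fsl_2^{\oplus3}$.
The $\fa$-module $\g_1$ is $(k^2)^{\otimes3}$, and
$[u,v]=\omega(u,v)e_\theta$ defines a symplectic form $\omega$ on it. The
space $\g_1\times\g_1=(k^2)^{\otimes4}$ carries the invariant symmetric
form
$$Q((u,v),(u',v'))=\omega(u,v')-\omega(v,u').$$
The commuting pairs in it form the irreducible quadric $Q(z,z)=0$, which
lies in $Y(\g)$.

{\it Step $1$: for general $z$ on this quadric, the form
$(\xi,\xi')\mapsto Q(\xi z,\xi'z)$ on $\fa$ is nondegenerate.} It is
enough to find one such $z$. The invariants of the diagonal ${\rm SL}_2$
in $(k^2)^{\otimes4}$ form a plane on which $Q$ is nondegenerate. Every
transposition $\tau_{ij}$ of the factors acts on this plane as a
reflection, and so interchanges its two isotropic lines. Let $z$ span one
of these lines; then $Q(z,\tau_{ij}z)\neq0$.

By invariance, the form on $\fa$ is the tensor product of the Killing
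form of $\fsl_2$ with a symmetric $3\times3$ matrix $(c_{ij})$. The
Casimir operator acts as a scalar on one factor, and as a multiple of
$2\tau_{ij}-1$ on two factors. Hence $c_{ii}=0$, and $c_{ij}\neq0$ for
$i\neq j$. The determinant is $2c_{12}c_{13}c_{23}\neq0$.

{\it Step $2$.} Fix a general $z=(x,y)$ on the quadric, and put
$\fc=\g_z$. Since $x$ is general in $\g_1$, its centralizer has no terms
of negative degree. By Step 1, $\dim\g_0z=10$, so $\fc\cap\g_0=0$. Hence
$\fc=\fc_1\oplus ke_\theta$, where $\fc_1$ is the $\omega$-orthogonal
complement of $x,y$ in $\g_1$. So $\dim\fc=7$, and $\omega$ has rank $4$
on $\fc_1$.

Let $\Omega$ be the symplectic form on $\g\times\g$ given by the Killing
form. The kernel of the differential of the commutator map at $z$ is
$(\g z)^\perp$. The space $H=(\g z)^\perp/\g z$ is a symplectic
$\fc$-module of dimension $14$. It is graded by the images $H_j$ of
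$(\g z)^\perp\cap(\g_j\times\g_j)$, and $H_j$ is dual to $H_{-j}$. We have
$H_{\pm2}=0$, because $\g_1z=\g_2\times\g_2$.

The isomorphism $\ad e_\theta\colon\g_{-1}\to\g_1$ identifies $H_{-1}$
with $(\fa z+kz)^{\perp}/kz$, the complement being taken with respect to
$Q$. It takes the form $q(v,v')=\Omega(e_\theta v,v')$ to a nonzero
multiple of $Q$. By Step 1, $\dim H_{-1}=5$ and $q$ is nondegenerate.
Consequently $\dim H_1=5$ and $\dim H_0=4$.

{\it Step $3$: $\dim\fc\eta\geqslant2$ for every nonzero $\eta$ in
$H_{-1}$ or $H_0$.} If $\eta\in H_{-1}$, then $e_\theta\eta\neq0$. Since
$e_\theta\in[\fc_1,\fc_1]$, also $\fc_1\eta\neq0$. These lie in different
degrees, which proves the claim in this case.

Let $\eta\in H_0$. For $v\in H_{-1}$ and $\xi,\xi'\in\fc_1$ we have
$$2\,\Omega(\xi v,\xi'v)=\omega(\xi,\xi')\,q(v,v).$$
So $\fc_1v=H_0$ whenever $q(v,v)\neq0$. Such a vector $v$ is not
orthogonal to $\fc_1\eta$. Thus the annihilator of $\fc_1\eta$ in
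$H_{-1}$ is totally isotropic for $q$, and has dimension at most $2$.
Hence $\dim\fc_1\eta\geqslant3$.

{\it Step $4$.} Suppose that $z\in X(\{\alpha\})$. This variety has
dimension $28$, and the centralizers of its points have dimension at
least $6$. Its tangent cone at $z$ has dimension $28$ and lies in
$(\g z)^\perp$. A nonzero vector $\eta$ of this cone is the leading
coefficient of an arc $z_t=z+t^j\eta+\cdots$ in $X(\{\alpha\})$.

The map $\xi\mapsto\xi z_t$ has rank at most $22$, and it has rank $21$
at $t=0$. So its leading perturbation induces a map
$\fc\to(\g\times\g)/\g z$ of rank at most $1$. That is, the class of
$\eta$ in $H$ satisfies $\dim\fc\eta\leqslant1$. This condition is closed
and is preserved by scalars and by the grading torus. So the lowest
homogeneous term of the class also satisfies it. By Step 3, the class
lies in $H_1$. But the preimage of $H_1$ in $(\g z)^\perp$ has dimension
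$21+5<28$, a contradiction.
\end{proof}

\section{\bf \boldmath$\I(\g_e)$ for the algebras of types $\ty G_2$ and
$\ty F_4$}

\begin{para}
In this section we prove

\begin{lemma}\label{exc}
If $\g$ is of type $\ty G_2$, every nilpotent component of $\irC$ is
contained in $Y(\g)$. If $\g$ is of type $\ty F_4$, there are no
nilpotent components.
\end{lemma}

Let $Y$ be a nilpotent component, and let $(e,y)$ be a general point of
$Y$. Then $e$ is not regular. The point lies on no other component, so it
is not a limit of non-nilpotent irregular pairs. For the same reason, and
by Lemma \ref{pencil},
\begin{equation}\label{princ}
\begin{gathered}
\mbox{if $B\subseteq\I(\g_e)$ is irreducible and $y\in B$, then}\\
B\subseteq\fu_e\quad\mbox{and}\quad e+kB\subseteq\overline{G(e)}.
\end{gathered}
\end{equation}
\end{para}

\begin{para}{\it Case $\ty G_2$.}
For the zero, minimal and subregular orbits, $\fu_e$ lies in the
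Heisenberg algebra $\fn$ of Subsection \ref{YY}. For the orbit of short
root vectors, $\fu_e$ is the sum of the root spaces of
$2\alpha_1+\alpha_2$, $3\alpha_1+\alpha_2$, $3\alpha_1+2\alpha_2$, and
again lies in $\fn$. So $(e,y)\in\C(\fn)\subseteq Y(\g)$.
\end{para}

\begin{para}
Now let $\g$ be of type $\ty F_4$. We exclude the fifteen nonregular
orbits in turn. The $\g_e(0)$-modules $\g_e(j)$ quoted below are
tabulated in \cite{LT}. We write $S^i$ for the simple $\fsl_2$-module of
dimension $i+1$. We use repeatedly that the kernel of an operator has
dimension at least that of its kernel on any invariant subquotient.
\end{para}

\begin{para}{\it Orbits $\ty A_1$, $\tA_1$, $\ty A_1+\tA_1$,
$\ty A_2+\tA_1$, $\tA_2+\ty A_1$.}
Here $\g_e(1)\neq0$. We claim that $\fu_e\subseteq\I(\g_e)$. An element
of $\fu_e$ acts by zero on each subquotient $\g_e(j)$. For the first
three orbits $\dim\g_e(1)=14,8,10$, and for the fourth $\dim\g_e(2)=6$.
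For the fifth, $\g_e(0)=\fsl_2$, $\g_e(1)=S^3$ and $\g_e(2)=2S^0$, so
$\dim[\g_e(1),\g_e(1)]\leqslant1$. An element of $\fu_e$ then has rank at
most $3+1$ on the nine-dimensional quotient of $\g_e$ by the terms of
degree $\geqslant3$. This proves the claim.

By \eqref{princ}, $e+kv\subseteq\overline{G(e)}$ for all $v\in\g_e(1)$.
We show that this is impossible; cf.\ \cite{Pa}. Write
$e+tv=\exp(\ad(ta+t^2b+\cdots))e$. Then $a\in-[f,v]+\g_e$ and
$[a,v]\in[\g,e]$. Hence $[[f,v],v]$ is orthogonal to $\g_e(0)$ for the
Killing form $\kappa$. In terms of the symplectic form
$\omega(v,v')=\kappa(f,[v,v'])$ on $\g_e(1)$, this says that
$\omega([\xi,v],v)=0$ for all $\xi\in\g_e(0)$ and all $v$. So $\g_e(0)$
acts trivially on $\g_e(1)$. But $e$ is distinguished, hence even, in the
centralizer of a maximal torus of $\g_e(0)$. This forces $\g_e(1)=0$, a
contradiction.
\end{para}

\begin{para}{\it Orbits $0$, $\tA_2$, $\ty A_2$, $\ty B_2$,
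$\ty C_3(a_1)$.}
Here $\g_e(1)=0$. Let $e_0$ be a long root vector of $\g_e(0)$. The table
lists a subquotient of $\g_e$ on which $\fu_e$ acts by zero, and the
dimension of the kernel of $e_0$ on it.
$$
\begin{array}{c|c|l|c}
e&\g_e(0)&\mbox{subquotient}&\dim\Ker e_0\\ \hline
0&\ty F_4&\g_e(0)&36\\
\tA_2&\ty G_2&\g_e(0)&8\\
\ty A_2&\fsl_3&\g_e(2)=S^2k^3\oplus(S^2k^3)^*\oplus k&7\\
\ty B_2&\fsl_2\oplus\fsl_2&\g_e(3)\oplus\g_e(4)=
S^{1,0}\oplus S^{0,1}\oplus S^{1,1}&5\\
\ty C_3(a_1)&\fsl_2&\g_e(2)\oplus\g_e(3)=3S^0\oplus2S^1&5
\end{array}
$$
In the fourth row $S^{i,j}=S^i\boxtimes S^j$. Thus
$ke_0+\fu_e\subseteq\I(\g_e)$, contrary to \eqref{princ}.
\end{para}

\begin{para}{\it Orbit $\ty C_3$.}
Here $\g_e(0)=\fsl_2$. The other nonzero terms are $S^0$ in degrees
$2,6,10$ and $S^1$ in degrees $3,9$. Choose an $\fsl_2$-triple
$(e_0,h_0,f_0)$ in $\g_e(0)$ such that $e_0$ kills the term of degree $3$
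of $y$. Grade $\g_e$ by $h+3h_0$. Modulo the central line $ke$, all terms
of $y+te_0$ have degree at least $6$. The subquotient of degrees
$6,\dots,11$ has dimension $5$, and $y+te_0$ acts on it by zero. So
$y+ke_0\subseteq\I(\g_e)$, contrary to \eqref{princ}.
\end{para}

\begin{para}{\it Orbit $\ty B_3$.}
Here $\g_e(0)=\fsl_2$, and the other nonzero terms are $S^0,S^4,S^0$ in
degrees $2,6,10$. An element of $\g_e\setminus\fu_e$ has a
one-dimensional kernel on each of the four graded pieces. So
$\I(\g_e)\subseteq\fu_e$. The weighted diagram is $2200$. Apply Lemma
\ref{limit} with $I=\{\alpha_3,\alpha_4\}$ and $e'=0$, taking for $B$ the
cone of irregular elements of $\g(I)$, which has codimension $3$. Then
$B_0\subseteq\I(\g_e)$, so $B_0=\fu_e$. Hence $(e,y)$ is a limit of
non-nilpotent irregular pairs, a contradiction.
\end{para}

\begin{para}{\it Orbits $\ty F_4(a_1)$ and $\ty F_4(a_2)$.}
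We use the following data. The last column is taken from \cite{dG2}.
$$
\begin{array}{c|c|c|c}
e&\mbox{diagram}&\mbox{degrees in }\g_e&
\mbox{degrees in }\g_e/[\g_e,\g_e]\\ \hline
\ty F_4(a_1)&2202&2,4,6,10,10,14&2,4,6,10\\
\ty F_4(a_2)&0202&2,2,2,4,6,8,10,10&2,2,2
\end{array}
$$
In both cases $\I(\g_e)$ lies in a hyperplane, as we now show.

For $\ty F_4(a_1)$, the table gives $[\g_e(4),\g_e(6)]\neq0$ and
$[\g_e(4),\g_e(10)]\neq0$. So an element with a nonzero term of degree $4$
has rank at least $2$ on $\g_e$, and is not in $\I(\g_e)$.

For $\ty F_4(a_2)$, the algebra $\g_e$ is generated by $\g_e(2)$. Put
$U=\g_e(2)/ke$, and let $b_j$ span $\g_e(j)$ for $j=4,6,8$. The maps
$\Lambda^2U\to\g_e(4)$ and $\ad b_8\colon U\to\g_e(10)$ are bijective.
For $v\in U$ we have $[v,b_4]=\ell(v)b_6$ and $[v,b_6]=\ell'(v)b_8$, where
$\ell,\ell'$ are nonzero functionals. They are proportional, because
$[[v,v'],b_4]=0$. So an element whose term of degree $2$ is not in
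$\Ker\ell$ has rank at least $4$ on $\g_e$, and is not in $\I(\g_e)$.

Apply Lemma \ref{limit} with $I=\{\alpha_2,\alpha_3\}$ in the first case
and $I=\{\alpha_1,\alpha_2,\alpha_3\}$ in the second. Then $\s(I)$ is of
type $\ty B_2$ or $\ty B_3$, and $e'$ is the element of Subsection
\ref{basic}. Take for $B$ the hyperplane $\ft(I)\oplus\fu_{e'}$. We get a
cone $B_0\subseteq\I(\g_e)$ of codimension $1$ in $\g_e$. So
$B_0=\I(\g_e)$ and $(e,y)\in X(I)$, a contradiction.
\end{para}

\begin{para}\label{small}
For the last orbit we use the simple $26$-dimensional module $V$. We
first check that
\begin{equation}\label{two}
\dim V^z=2\quad\mbox{for every regular non-nilpotent pair }z.
\end{equation}
The common kernel $V_0$ of the semisimple parts of $z$ is the sum of the
two-dimensional zero weight space and of the weight spaces of the short
roots of $\fl(z)$. As $\fl(z)\neq\g$, at most one simple ideal $\s$ of
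$\fl(z)$ contains short roots. If there is none, \eqref{two} is clear.
Otherwise $\s$ and $V_0$ are as follows:
$$
\begin{array}{c|ccccc}
\s&\fsl_2&\fsl_3&\so_5&\so_7&\fsp_6\\ \hline
V_0&\s\oplus k&\s&k^5\oplus k&k^7\oplus k&\Lambda^2k^6/k
\end{array}
$$
The projection of $z$ to $\s$ is a regular nilpotent pair. For the first
two columns \eqref{two} is then the definition of regularity. In the
other three, the natural module is cyclic by Lemma \ref{SinE} and
\eqref{EinC}. This settles $\so_5$ and $\so_7$. For $\fsp_6$, the
invariants in $\Lambda^2k^6$ form the even part of $R/J$, which has
dimension $3$ by Subsection \ref{cyclic}.
\end{para}

\begin{para}{\it Orbit $\ty F_4(a_3)$.}
The nonzero terms of $\g_e$ have degrees $2,4,6$ and dimensions $6,4,2$.
So $\I(\g_e)=\g_e$ and $Y=\overline{G(\{e\}\times\g_e)}$. The least
dimension of $(\g_e)_y$, for $y\in\g_e$, is $6$
\cite[Proposition 4]{dG1}. Hence $[v,\g_e(2)]=\g_e(4)$ for general
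$v\in\g_e(2)$.

Let $\theta$ be the involution of $\g$ that acts on $\g(j)$ by
$(-1)^{j/2}$. Its eigenspaces ${\mathfrak k}$ and $\fp$, for the
eigenvalues $1$ and $-1$, have dimensions $24$ and $28$. We have
$\fp_e=\g_e(2)\oplus\g_e(6)$, and by the preceding paragraph $G_e(\fp_e)$
is dense in $\g_e$. So we may take our general point $z=(e,y)$ of $Y$
with $y$ general in $\fp_e$. Near $z$, every irregular pair is nilpotent.

Let $\mathcal Q$ be the subscheme of $\fp\times\fp$ given by the $24$
equations $[x,y]=0$. The subset where $x$ is nilpotent is cut out by $4$
further homogeneous equations. It has dimension $28$: there are finitely
many nilpotent orbits in $\fp$ \cite{KR}, and $\fp_x$ is the orthogonal
complement of $[{\mathfrak k},x]$ in $\fp$. So $\mathcal Q$ is a complete
intersection of dimension $32$, and the nilpotent pairs have codimension
at least $4$ in it.

The scheme $\mathcal Q$ is the fixed subscheme of the involution
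$-\theta$ of the commuting scheme. So it is smooth at regular pairs. Thus
its local ring $\mathcal O$ at $z$ is a complete intersection that is
regular in codimension $\leqslant3$. By Grothendieck's theorem
\cite[XI, 3.14]{Gr}, such a ring is factorial.

On $V$, the element $e$ has three blocks of size $5$, three of size $3$
and two of size $1$. Put $V^+=V(-4)\oplus V(0)\oplus V(4)$ and
$V^-=V(-2)\oplus V(2)$; their dimensions are $14$ and $12$. Over
$\mathcal Q$ consider the map
$$A\colon V^+\to V^-\oplus V^-,\qquad v\mapsto(xv,yv).$$
The invariant symmetric form on $V$ gives a symplectic form on the
target. The image of $A$ is isotropic, because $[x,y]=0$.

At $z$, the kernel of $A$ is the three-dimensional space $V(4)$. For this
it suffices to find one element of $\g_e(2)$ that is injective on the
plane $\Ker e\cap V(0)$. Write $e=e_1+e_2$ as a regular element of the
subalgebra $\fsl_3\oplus\fsl_3$. Under this subalgebra, $V$ is the sum of
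an adjoint module, $k^3\boxtimes k^3$, and its dual. The plane is spanned
by the invariants of the diagonal principal $\fsl_2$ in the last two
summands, and $e_1$ is injective on it.

So $A$ has rank $11$ at $z$. Eleven of its columns span an isotropic
direct summand $L$ of $\mathcal O^{24}$, and $A$ induces a map
$$A'\colon\mathcal O^3\to L^\perp/L\simeq\mathcal O^2 .$$
It vanishes at $z$, and it has rank at most $1$ because its image is
isotropic. At a zero of $A'$, the kernel of $A$ has dimension $3$. By
\eqref{two}, all zeros of $A'$ near $z$ are nilpotent pairs. So they have
codimension at least $4$.

On the other hand, a matrix of rank $1$ over a factorial ring is the
product of a column and a row. One of these two factors of $A'$ vanishes
at $z$, and it has at most three entries. By Krull's theorem, $A'$
vanishes on a subset of codimension at most $3$ through $z$. This
contradiction completes the proof of Lemma \ref{exc}. \qed
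\end{para}

\section{\bf Proofs of Theorems \ref{main} and \ref{criterion}}

\begin{para}{\it Proof of Theorem {\rm\ref{criterion}}.}
Lemmas \ref{CinS} and \ref{SinE}, together with \eqref{EinC}, give
\begin{equation}\label{classical}
\irC=\cS=\E
\end{equation}
for $\gl(V)$, $\fsp(V)$ and $\so(V)$. \qed
\end{para}

\begin{para}{\it Proof of Theorem {\rm\ref{main}}.}
We first show that $Y(\s)$ is a component of $\C(\s)^{\rm irr}$ for every
basic $\s$.

If $\s$ is classical, then by \eqref{classical} it is enough to check
that $Y(\s)\not\subseteq X(I)$ for every basic $I\neq\Delta$. For
$\ty A_1$ there is nothing to check. For $\ty B_2$ and $\ty B_3$, the
varieties $X(\{\alpha\})$ contain non-nilpotent pairs and have dimension
at most $\dim Y(\s)$, so they do not contain $Y(\s)$. The remaining cases
are Lemmas \ref{B3} and \ref{D4}.

For $\ty G_2$, the non-nilpotent components have codimension $4$ by Lemma
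\ref{levi}, while $Y(\s)$ has codimension $2$. So a component containing
$Y(\s)$ is nilpotent, and it equals $Y(\s)$ by Lemma \ref{exc}.

Lemma \ref{levi} now shows that $X(I)$ is a component of codimension
$c(\s(I))$. For general $z\in X(I)$, the algebra $\fl(z)$ is conjugate to
$\g(I)$. Also, $Y(\s)$ is stable under all automorphisms of $\s$. So
$X(I)=X(I')$ exactly when $\g(I)$ and $\g(I')$ are conjugate, that is,
when $I$ and $I'$ are conjugate under the Weyl group. This proves (i).

By \eqref{classical} and Lemma \ref{exc}, a simple algebra $\s$ not of
type $\ty E$ has a nilpotent component only if it is basic, and then that
component is $Y(\s)$. Together with Lemma \ref{levi}, this proves (ii).

It also shows that any other component comes from a nilpotent component
$Y$ for an algebra $\s$ of type $\ty E$. Let $e$ be as in Lemma
\ref{pencil}. Then $\dim Y\leqslant\dim\s$, and equality requires
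$\I(\s_e)=\s_e$. So $Y$ has codimension at least $\rk\s$ in $\C(\s)$. In
type $\ty E_6$, every nilpotent element is a member of a regular
commuting pair \cite[Proposition 4]{dG1}, so there the codimension is at
least $7$. This proves (iii). \qed
\end{para}

\begin{para}{\it Proof of Corollary {\rm\ref{cor}}.}
Suppose that all simple ideals are of type $\ty A$. By Theorem
\ref{main}, there is then one component for each simple ideal, and every
component has codimension $4$. Otherwise the Dynkin diagram contains a
subdiagram of type $\ty B_2$, $\ty G_2$ or $\ty D_4$. Then, besides the
components of codimension $4$, there is one of codimension $3$, $2$
or~$6$. \qed
\end{para}

\end{document}
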